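\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem*{theoremHPS}{Theorem}
\newtheorem*{propositionA}{Proposition A}
\newtheorem*{propositionB}{Proposition B}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\tD}{\widetilde{\Delta}}
\newcommand{\hD}{\widehat{\Delta}}
\DeclareMathOperator{\norm}{norm}
\DeclareMathOperator{\conorm}{conorm}

\title{\textbf{A short proof of the inclination lemma for normally hyperbolic manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be a compact controllable normally hyperbolic manifold of a symplectic diffeomorphism, with trivial stable and unstable bundles of rank $p$. Let $\Delta$ be a $p$-dimensional $C^1$-submanifold crossing the stable manifold of $N$ transversely. Sabbagh's inclination lemma says that the iterates of $\Delta$ approach strong unstable leaves in the $C^1$ topology.

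We prove this result by one inequality on tangent vectors, followed by a count of the points of each iterate that lie on the local stable manifold. No graph transform is used. Once the leaves are straightened, the argument needs only first derivatives.
\end{abstract}

\section{Introduction}

Arnold's drifting orbits \cite{Arn64} follow a chain of invariant tori. The passage from one torus to the next can be justified by an inclination lemma, or $\lambda$-lemma: a disc which crosses a stable manifold is carried by the dynamics towards the unstable one. For a hyperbolic fixed point this is a classical result of Palis (see \cite{PdM}). Versions for partially hyperbolic tori were given by Marco \cite{Mar96} and by Fontich and Mart\'{\i}n \cite{FM}. For a normally hyperbolic manifold $N$, Cresson and Wiggins \cite{CW} studied discs having the dimension of $W^u(N)$. Sabbagh \cite{Sab} studied discs having the dimension of a single unstable leaf. She proved that their iterates approach the leaves based along an orbit of $N$, and deduced a shadowing theorem for chains of minimal sets. A local statement of the same kind appears in \cite[Section 2.3]{DGR}, where it is attributed to Marco.

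Our purpose is to give a short proof of Theorems 1 and 2 of \cite{Sab}. The original proof first straightens the tangent space along the orbit of the intersection point, by means of two coupled recurrences. It then sets up a graph transform, inverting a nonlinear map at each step with a Neumann series, bounds on second derivatives and the contraction principle. Finally it shows that the slopes of the graphs are bounded, and then that they tend to zero. The proofs in \cite{PdM} and \cite{CW} also proceed in stages: inclinations along the stable manifold, inclinations away from it, and stretching of the disc.

We replace these stages by two observations. First, if the central and stable variables are treated as a single variable, a sequence $\theta_n\to0$ of bounds for the slopes can be written down \emph{before} the width of the neighborhood is chosen. One induction then verifies these bounds at all points of all iterates, without our knowing that the iterates are graphs. Second, the graph property needs no further estimate. The projection of the $n$-th iterate to the unstable ball is a proper local diffeomorphism, so all its fibers have the same number of points. The fiber over the origin lies in the local stable manifold, and by invariance it is a single point.

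The tools are classical. Recurrences for inclinations are used in all the proofs just described, and the counting principle is the one in \cite[\S1]{Mil}. The combination of cones with a topological argument is close in spirit to the work of Zgliczy\'nski \cite{Zg} and of Capi\'nski and Zgliczy\'nski \cite{CZ}, who propagate horizontal discs step by step using covering relations and the Brouwer degree. Here one fiber is known exactly, so no homotopy or degree theory is required.

The theorems are formulated in a straightening chart, whose existence is stated without a full proof in \cite{Sab}. We construct it in Section~\ref{reminder}, so that the only dynamical result we quote is the invariant manifold theorem of \cite{HPS}. Section~\ref{statements} contains the statements. The argument outlined above is Section~\ref{proof1}, and the global version is deduced in Section~\ref{proof2}.

\section{A reminder on normal hyperbolicity, and conventions}\label{reminder}

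\subsection{General definitions}

Let $f$ be a $C^l$-diffeomorphism of a smooth Riemannian manifold $M$, with distance $d$, and let $N$ be a smooth compact invariant submanifold without boundary. For an invariant subbundle $E$ of $T_NM$, write
\[
\norm(E)=\sup_{x\in N}\|Df(x)|_{E_x}\|,\qquad
\conorm(E)=\Big(\sup_{x\in N}\|Df^{-1}(x)|_{E_x}\|\Big)^{-1}.
\]

\begin{definition}
For $1\le q\le l$, we call $N$ \emph{$q$-normally hyperbolic} if there is a continuous invariant splitting $T_NM=TN\oplus E^s\oplus E^u$ with
\begin{equation}\label{NH}
\norm(E^s)<\conorm(TN)^q\le1\le\norm(TN)^q<\conorm(E^u).
\end{equation}
We call it \emph{controllable} if moreover
\[
\norm(E^s)\,\norm(TN)<1<\conorm(E^u)\,\conorm(TN).
\]
\end{definition}

\begin{theoremHPS}[{\cite[Theorem 4.1]{HPS}}]
If $N$ is $q$-normally hyperbolic, it lies in an embedded $C^q$-submanifold $W^s_{loc}(N)$, tangent along $N$ to $TN\oplus E^s$. This manifold is laminated by disjoint $C^q$-discs $W^{ss}_{loc}(x)$, $x\in N$, with $x\in W^{ss}_{loc}(x)$. Their tangent spaces form a continuous bundle $L^s$ over $W^s_{loc}(N)$, equal to $E^s$ over $N$. One has $f(W^{ss}_{loc}(x))\subset W^{ss}_{loc}(f(x))$, and $d(f^n(z),f^n(x))\to0$ as $n\to+\infty$ for $z\in W^{ss}_{loc}(x)$. The same statements for $f^{-1}$ provide $W^u_{loc}(N)$, $W^{uu}_{loc}(x)$ and $L^u$.
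\end{theoremHPS}

The global objects are obtained by iteration. For instance, $W^s(N)=\bigcup_{n\ge0}f^{-n}(W^s_{loc}(N))$ and $W^{uu}(x)=\bigcup_{n\ge0}f^n(W^{uu}_{loc}(f^{-n}(x)))$.

\subsection{The symplectic case}

The next fact is credited to Marco in \cite{Sab}. Its proof is the usual vanishing argument, of which \cite{GLS} gives a systematic account.

\begin{propositionA}
Assume that $f$ preserves a smooth symplectic form $\Omega$, and that $N$ is $q$-normally hyperbolic and controllable. Then $L^s$ and $L^u$ are the $\Omega$-orthogonals of $TW^s_{loc}(N)$ and $TW^u_{loc}(N)$ respectively. They have the same rank $p$ and are of class $C^{q-1}$.
\end{propositionA}

\begin{proof}
Choose $\alpha>\norm(E^s)$ and $\beta>\norm(TN)$ with $\alpha\beta<1$. Use a continuous metric which makes $TN$, $E^s$, $E^u$ orthogonal and agrees with the given one on each of them. Near $N$, the norm of $Df$ is then at most $\alpha$ on $L^s$ and at most $\beta$ on $TW^s_{loc}(N)$. Forward orbits in $W^s_{loc}(N)$ tend to $N$, so for $v\in L^s_z$ and $w\in T_zW^s_{loc}(N)$,
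\[
\Omega(v,w)=\Omega(Df^n v,Df^n w)=O\big((\alpha\beta)^n\big).
\]
Hence $L^s$ lies in the $\Omega$-orthogonal of $TW^s_{loc}(N)$, which is a $C^{q-1}$ bundle having the rank of $E^u$. The same argument for $f^{-1}$ gives the analogous inclusion for $L^u$. The ranks of $E^s$ and $E^u$ are therefore equal, and both inclusions are equalities.
\end{proof}

\subsection{The straightening neighborhood}

We write $B_\rho$ for the open Euclidean ball of radius $\rho$ about $0$ in $\R^p$.

\begin{propositionB}
Assume in addition that $q=3$ and that $E^s$ and $E^u$ are trivial. Then there is a $C^2$-diffeomorphism $\varphi$ from a neighborhood $U$ of $N$ onto some $N\times B_R\times B_R$ such that, for each $x\in N$,
\begin{enumerate}
\item $\varphi(x)=(x,0,0)$, and $D\varphi(x)$ is isometric on $E^s_x$ and on $E^u_x$;
\item $\varphi(W^{ss}_{loc}(x)\cap U)=\{x\}\times B_R\times\{0\}$;
\item $\varphi(W^{uu}_{loc}(x)\cap U)=\{x\}\times\{0\}\times B_R$.
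\end{enumerate}
\end{propositionB}

\begin{proof}
The bundle $E^s$ is trivial and $C^2$, so it has a $C^2$ orthonormal frame. Extend this frame to $C^2$ sections of $L^s$, and then to $C^2$ vector fields $X_1,\dots,X_p$ near $N$ in $M$. Construct $Y_1,\dots,Y_p$ from $E^u$ and $L^u$ in the same way. For small $s,u\in\R^p$, let $\Phi(x,s,u)$ be the image of $x$ under the time-one map of $\sum_i(s_iX_i+u_iY_i)$. The map $\Phi$ is $C^2$ and $\Phi(x,0,0)=x$. Its derivative at $(x,0,0)$ is the isomorphism
\[
(\dot x,\dot s,\dot u)\longmapsto\dot x+\sum_i\big(\dot s_iX_i(x)+\dot u_iY_i(x)\big).
\]
As $N$ is compact, $\Phi$ is a diffeomorphism from $N\times B_R\times B_R$ onto a neighborhood $U$ of $N$ for small $R$. Its inverse $\varphi$ satisfies item 1.

The $X_i$ are tangent to the stable leaves, so $\Phi(x,s,0)\in W^{ss}_{loc}(x)$. By equality of dimensions, these points fill a neighborhood of $N$ in $W^s_{loc}(N)$. After reducing $R$ they fill $W^s_{loc}(N)\cap U$, and item 2 follows because the leaves are disjoint. Item 3 is symmetric.
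\end{proof}

\noindent\textbf{Convention.} Points of the chart are written $(x,s,u)$. A product carries the maximum of the norms, or of the distances, of its factors.

\section{The $\lambda$-lemma}\label{statements}

Our standing assumptions are those of \cite{Sab}:
\begin{itemize}
\item $f$ is a $C^l$ symplectic diffeomorphism of $(M,\Omega)$, with $l\ge3$;
\item $N$ is compact, boundaryless, $3$-normally hyperbolic and controllable;
\item $E^s$ and $E^u$ are trivial, of rank $p$;
\item $\Delta$ is a $p$-dimensional $C^1$-submanifold meeting $W^s(N)$ transversely at a point $a$.
\end{itemize}
Let $a_0\in N$ be the base point of the stable leaf through $a$, and put $a_0^n=f^n(a_0)$.

\subsection{Theorem 1: the local statement}

Let $F=\varphi\circ f\circ\varphi^{-1}$ and $V=N\times B_r\times B_r$. The radius $r<R$ does not depend on $\Delta$. It is so small that $F$ is defined near the compact set $\overline V$ and that the estimates of Section~\ref{general} hold. For $\delta\le r$, let $D_\delta=N\times B_r\times B_\delta$. By a \emph{graph over $B_\delta$} we mean a set $\{(\xi(u),u)\,;\,u\in B_\delta\}$ with $\xi:B_\delta\to N\times B_r$ of class $C^1$. In $D_\delta$, the local unstable leaf of $a_0^n$ is the graph of the constant map $\ell_n=(a_0^n,0)$.

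After replacing $\Delta$, $a$, $a_0$ by their images under an iterate of $f$, the point $P=\varphi(a)$ lies in $\{a_0\}\times B_r\times\{0\}$. Let $\tD^0\subset V$ be the image under $\varphi$ of an open piece of $\Delta$ containing $a$, such that
\begin{equation}\label{initial}
\tD^0\cap D_{\delta_0}\text{ is a graph over }B_{\delta_0}\text{ for some }\delta_0>0.
\end{equation}
Such pieces exist by transversality and the inverse function theorem. Define $\tD^{n+1}=F(\tD^n)\cap V$.

\begin{theorem}\label{local}
There is $\delta>0$ such that, for every $n\in\N$, the set $\hD^n=\tD^n\cap D_\delta$ is the graph of a $C^1$-map $\xi_n:B_\delta\to N\times B_r$, and
\[
d_{C^1}(\xi_n,\ell_n):=\sup_{u\in B_\delta}\Big(d\big(\xi_n(u),\ell_n(u)\big)+\|\xi_n'(u)\|\Big)\xrightarrow[n\to\infty]{}0.
\]
The convergence is exponentially fast.
\end{theorem}

\noindent\textbf{Comments.} Condition \eqref{initial} is the case $n=0$ of the conclusion, so it cannot be dispensed with. It discards the parts of $\Delta$ which return near $\{u=0\}$ away from $P$, as is done implicitly in \cite[Section 4.3]{Sab}. In that paper, only the connected component of $F^n(P)$ is kept at step $n$. This gives the same sets $\hD^n$, by induction: the graph $\hD^{n+1}$ is connected, contains $F^{n+1}(P)$, and lies in $F(\hD^n)$ by \eqref{iterate} below.

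\subsection{Theorem 2: the global statement}

Set $U_\delta=\varphi^{-1}(D_\delta)$ and, for $m\in\N$, $\psi_m=f^m\circ\varphi^{-1}$. For $x\in N$, the map
\[
\tau(u)=\psi_m(f^{-m}(x),0,u),\qquad u\in B_\delta,
\]
parametrizes the piece of $W^{uu}(x)\cap f^m(U_\delta)$ through $x$, which we denote by $W^{uu}_m(x)$. These pieces exhaust $W^{uu}(x)$ as $m\to\infty$.

\begin{definition}
An \emph{$(m,U_\delta)$-graph} over $W^{uu}_m(x)$ is a submanifold $Q$ parametrized by $\sigma(u)=\psi_m(\xi(u),u)$, where $\xi:B_\delta\to N\times B_r$ is $C^1$ and $\xi(0)\in\{f^{-m}(x)\}\times B_r$. We put
\[
d_{(C^1,m,U_\delta)}\big(Q,W^{uu}_m(x)\big)=\sup_{u\in B_\delta}d\big(\sigma(u),\tau(u)\big)+\sup_{u\in B_\delta}\|\sigma'(u)-\tau'(u)\|.
\]
Tangent vectors at different points are compared through any fixed smooth embedding of $M$ in a Euclidean space.
\end{definition}

\begin{theorem}[$\lambda$-lemma]\label{global}
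There are a $C^2$ chart $\varphi$ as in Proposition B and a neighborhood $U_\delta$ of $N$ with the following property. Given $m\in\N$ and $\varepsilon>0$, for every sufficiently large $k$ the set $f^k(\Delta)\cap f^m(U_\delta)$ contains an $(m,U_\delta)$-graph $\overline\Delta^k$ over $W^{uu}_m(a_0^k)$ such that
\[
d_{(C^1,m,U_\delta)}\big(\overline\Delta^k,W^{uu}_m(a_0^k)\big)<\varepsilon.
\]
\end{theorem}

\section{Proof of Theorem 1}\label{proof1}

\subsection{Choice of the constants}\label{general}

Write $y=(x,s)$ and $F=(F_x,F_s,F_u)=(F_y,F_u)$. For small $r$, the invariance of the leaves reads
\begin{equation}\label{leaves}
F(x,s,0)=\big(f(x),F_s(x,s,0),0\big),\qquad F(x,0,u)=\big(f(x),0,F_u(x,0,u)\big).
\end{equation}
In particular,
\begin{equation}\label{vanish}
\partial_yF_u=0\ \text{ on }\{u=0\},\qquad \partial_uF_y=0\ \text{ on }\{s=0\}.
\end{equation}
At $(x,0,0)$, the derivative $DF$ is block diagonal. Up to isometries, its blocks are the restrictions of $Df$ to $TN$, $E^s$ and $E^u$. By \eqref{NH}, there is $\lambda\in(0,1)$ such that $\lambda^2$ exceeds both $\norm(E^s)$ and $\norm(TN)/\conorm(E^u)$. We fix $r$ so small that, on $\overline V$,
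\begin{gather}
\|(\partial_uF_u)^{-1}\|\,\max\big(1,\|\partial_yF_y\|\big)\le\lambda^2,\label{domination}\\
\|F_s(x,s,u)\|\le\lambda^2\|s\|,\qquad\|F_u(x,s,u)\|\ge\|u\|.\label{monotone}
\end{gather}
Inequality \eqref{domination} holds by continuity. For \eqref{monotone}, note that \eqref{leaves} and the mean value theorem give $F_s=\partial_sF_s(x,0,0)s+o(1)\|s\|$ and $F_u=\partial_uF_u(x,0,0)u+o(1)\|u\|$, uniformly as $r\to0$.

For any $\delta\le\delta_0$, it follows from \eqref{monotone} that
\begin{equation}\label{iterate}
\hD^{n+1}=F(\hD^n)\cap D_\delta,\qquad\text{and}\qquad\|s\|\le\lambda^{2n}r\ \text{ on }\hD^n.
\end{equation}
Thus each $\hD^n$ is an embedded $p$-dimensional $C^1$-submanifold.

Let $\xi_0$ be the map whose graph appears in \eqref{initial}. Reducing $\delta_0$, we may assume that $\theta_0=\sup\|\xi_0'\|$ is finite. Define
\[
\varepsilon_n=\max\big\{\|\partial_uF_y(x,s,u)\|\,;\,(x,s,u)\in\overline V,\ \|s\|\le\lambda^{2n}r\big\},\qquad
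\theta_{n+1}=\lambda(\theta_n+\varepsilon_n).
\]
By \eqref{vanish} and uniform continuity, $\varepsilon_n\to0$. Hence
\begin{equation}\label{theta}
\theta_n=\lambda^n\theta_0+\sum_{k<n}\lambda^{n-k}\varepsilon_k\longrightarrow0.
\end{equation}
This sequence does not involve $\delta$. By \eqref{vanish} again, we can therefore fix $\delta\le\delta_0$ such that
\begin{equation}\label{delta}
\|\partial_yF_u\|\,\sup_n\theta_n\le1-\lambda\quad\text{on }D_\delta.
\end{equation}

\subsection{Linear straightening}

\begin{prop}\label{cone}
Every vector $(\dot y,\dot u)$ tangent to $\hD^n$ satisfies $\|\dot y\|\le\theta_n\|\dot u\|$.
\end{prop}

\begin{proof}
This is clear for $n=0$. Assume it for $n$. By \eqref{iterate}, a vector $(\dot y_1,\dot u_1)$ tangent to $\hD^{n+1}$ is the image of a vector $(\dot y,\dot u)$ tangent to $\hD^n$ at some point $Z$. Evaluate all derivatives at $Z$ and put $c=\|(\partial_uF_u)^{-1}\|\le1$. From $\partial_uF_u\,\dot u=\dot u_1-\partial_yF_u\,\dot y$ and \eqref{delta} we get
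\[
\|\dot u\|\le c\|\dot u_1\|+(1-\lambda)\|\dot u\|,\qquad\text{that is,}\qquad\|\dot u\|\le\frac c\lambda\|\dot u_1\|.
\]
Then \eqref{iterate} and \eqref{domination} give
\[
\|\dot y_1\|\le\big(\|\partial_yF_y\|\,\theta_n+\varepsilon_n\big)\|\dot u\|\le\lambda(\theta_n+\varepsilon_n)\|\dot u_1\|=\theta_{n+1}\|\dot u_1\|.\qedhere
\]
\end{proof}

\subsection{The graph property}

\begin{prop}\label{graph}
The projection $\Pi:\hD^n\to B_\delta$, $(y,u)\mapsto u$, is a $C^1$-diffeomorphism, and $\Pi^{-1}(0)=F^n(P)$.
\end{prop}

\begin{proof}
By Proposition~\ref{cone}, $D\Pi$ is injective, so $\Pi$ is a local diffeomorphism. For $0\le\rho<\delta$, let $K_n(\rho)=\hD^n\cap\{\|u\|\le\rho\}$. By \eqref{monotone},
\[
K_{n+1}(\rho)=F(K_n(\rho))\cap\{\|u\|\le\rho\}.
\]
Now $K_0(\rho)$ is compact and $K_0(0)=\{P\}$. By induction, $K_n(\rho)$ is compact and $K_n(0)=\{F^n(P)\}$. So $\Pi$ is proper, and $0$ has exactly one preimage.

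The number of preimages of a point $u\in B_\delta$ is locally constant. Indeed, the fiber over $u$ is compact and discrete, hence finite. Surround its points by disjoint open sets, each mapped diffeomorphically onto a neighborhood of $u$. A point close enough to $u$ has one preimage in each of these sets and, by properness, no other. Since $B_\delta$ is connected, every point has exactly one preimage.
\end{proof}

\subsection{Nonlinear straightening and end of the proof}

By Proposition~\ref{graph}, $\hD^n$ is the graph of a $C^1$-map $\xi_n$ on $B_\delta$, with $(\xi_n(0),0)=F^n(P)$. By \eqref{leaves} and \eqref{iterate}, $\xi_n(0)$ is within $\lambda^{2n}r$ of $(a_0^n,0)$. Proposition~\ref{cone} says that $\|\xi_n'\|\le\theta_n$. Integrating along the radii of $B_\delta$, we obtain
\[
d_{C^1}(\xi_n,\ell_n)\le\lambda^{2n}r+(1+\delta)\,\theta_n\longrightarrow0.
\]
Finally, since $F$ is $C^2$, \eqref{vanish} gives $\varepsilon_n=O(\lambda^{2n})$, and then $\theta_n=O(\lambda^n)$ by \eqref{theta}. This proves Theorem~\ref{local}.\qed

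\medskip

\noindent\textbf{Comment.} Second derivatives were used only for the rate, and the symplectic form only to build the chart. The graph property and the convergence thus hold for any $C^1$-diffeomorphism and any compact $1$-normally hyperbolic manifold which has a $C^1$ chart with properties 1--3 of Proposition B. The ranks of $E^s$ and $E^u$ need not be equal, provided that $\dim\Delta$ is the rank of $E^u$.

\section{Proof of Theorem 2}\label{proof2}

Replacing $\Delta$ by an iterate only shifts the index $k$, so we may place ourselves in the setting of Theorem~\ref{local} and take $\varphi$ and $\delta$ from there. For $k\ge m$, put $n=k-m$ and $\overline\Delta^k=\psi_m(\hD^n)$. This submanifold lies in $f^k(\Delta)\cap f^m(U_\delta)$, and it is an $(m,U_\delta)$-graph over $W^{uu}_m(a_0^k)$. The two parametrizations to be compared are
\[
u\longmapsto\psi_m(\xi_n(u),u)\qquad\text{and}\qquad u\longmapsto\psi_m(\ell_n(u),u).
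\]
The map $\psi_m$ is uniformly continuous on $\overline V$, and its tangent map is uniformly continuous on the compact set of vectors of norm at most $1$ based in $\overline V$. Since $d_{C^1}(\xi_n,\ell_n)\to0$, both terms of $d_{(C^1,m,U_\delta)}\big(\overline\Delta^k,W^{uu}_m(a_0^k)\big)$ tend to $0$ as $k\to\infty$.\qed

\end{document}
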